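\documentclass[a4paper]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Open Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{S^{n-1}}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\De}{\mathbin{\triangle}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calQ}{\mathcal{Q}}

\begin{document}

\title[A short proof of convergence in shape]{A short proof of convergence in shape\\ for Steiner symmetrizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The iterated Steiner symmetrals of a compact set converge after suitable rotations, provided that the angles between consecutive directions are square summable. We give a short proof of this theorem of Bianchi, Burchard, Gronchi, and Vol\v{c}i\v{c}, based on Taylor's formula. The proof also shows that the rotated symmetrals are nested up to an explicit error.
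\end{abstract}

\maketitle

\section{Introduction}

Many geometric inequalities are proved by deforming a set into a ball through repeated Steiner symmetrization. Whether such a process converges depends on the directions. It does so almost surely if they are independent and uniformly distributed~\cite{Mani,vS}, and always if they come from a finite set~\cite{Klain,BBGV}. But there are also divergent processes~\cite{BKLYZ,BF}. In the standard examples the directions turn by angles $\al_m$ with $\sum\al_m=\infty$ and $\sum\al_m^2<\infty$, and the symmetrals keep revolving without becoming round.

Bianchi, Burchard, Gronchi, and Vol\v{c}i\v{c} showed that, when $\sum\al_m^2<\infty$, this revolving is the only obstruction~\cite[Theorem~2.2]{BBGV}. One sequence of rotations makes the symmetrals of every compact set converge, both in Hausdorff distance and in symmetric difference. Their proof monitors the volume of the parallel sets outside a moving ball, whose center is controlled by an infinite product of linear maps. It then passes to subsequential limits, replaces the balls by half-spaces, and identifies the limits through the injectivity of the Radon transform.

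Ulivelli deduced from this theorem its analogues for other symmetrizations~\cite{U1}. Recently he removed the hypothesis on the angles when the initial set is convex~\cite{U2}. That argument works with support functions, and for non-convex sets it treats Minkowski rather than Steiner symmetrization. We know of no proof of the theorem for compact sets other than the original one.

The proof given here rests on one observation. Write points of $\R^n$ as $(t,y)$, with $t$ the coordinate in the direction of symmetrization, and let
\[
g(t,y)=t^2-N|y-p|^2 .
\]
On each line $y=\mathrm{const}$, a rotation by a small angle $\al$ acts on $g$ as a translation in $t$, up to an error of order $\al^2$. Steiner symmetrization ignores such translations. Hence the maximum of $g$ over the rotated symmetrals grows by at most a multiple of $\al_m^2$ in the $m$-th step. Taking $N$ large, we find that each symmetral nearly contains all later ones, and convergence in Hausdorff distance follows. This argument needs no volumes, no limit of linear maps, no selection of subsequences, and no integral transform.

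Some ingredients are borrowed. The rotations are those of~\cite{BBGV}, and so is the final step from Hausdorff distance to symmetric difference, which we reproduce in full. Bounding a symmetral from outside by symmetric sets is familiar for convex bodies, where it leads to the Minkowski symmetral~\cite[Section~7]{BGG}; this comparison underlies~\cite{U1,U2}. The sublevel sets of $g$ serve here as non-convex comparison sets. The penalty $N|y-p|^2$ is the device used in sup-convolutions~\cite{CIL}.

Section~\ref{sec:main} contains the notation and the statement. The estimate for one step and a classical volume inequality are proved in Section~\ref{sec:lemmas}, and the theorem in Section~\ref{sec:proof}.

\section{Main result}\label{sec:main}

Throughout, $n\ge2$, the symbol $\la_k$ stands for $k$-dimensional Lebesgue measure, and $B_r$ is the closed ball of radius $r$ about the origin. The \emph{parallel sets} of a compact set $A\subset\R^n$ are $A_\de=A+B_\de$. Non-empty compact sets $K_m$ converge to $L$ \emph{in Hausdorff distance} if, for each $\de>0$, the inclusions $K_m\subset L_\de$ and $L\subset(K_m)_\de$ hold for all large~$m$.

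For $u\in\Sn$, the \emph{Steiner symmetral} $\calS_uA$ is obtained by replacing each non-empty intersection of $A$ with a line parallel to $u$ by the closed segment on that line which has the same measure and is centered on $u^\perp$. The segment may be a single point. Then $\calS_uA$ is compact and has the same volume as $A$; see~\cite[Chapter~9]{Gruber}. It is immediate from the definition that $A\subset B_r$ implies $\calS_uA\subset B_r$, and that $\calR\calS_u=\calS_{\calR u}\calR$ for every rotation~$\calR$.

We identify $\R^n$ with $\R\times\R^{n-1}$, and put $e=(1,0)$ and $\calS=\calS_e$. In terms of the sections $A^y=\{t:(t,y)\in A\}$,
\begin{equation}\label{eq:def}
\calS A=\bigl\{(s,y): A^y\ne\emptyset,\ 2|s|\le\la_1(A^y)\bigr\}.
\end{equation}
For a unit vector $w\in\R^{n-1}$, let $\calQ_{\al,w}$ be the rotation by the angle $\al$ in the plane of $e$ and $(0,w)$ that sends $e$ to $(\cos\al,\,w\sin\al)$ and fixes the orthogonal complement of this plane pointwise.

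A small turn of the direction can have a large effect on the symmetral.

\begin{example}[A single step]\label{ex:step}
Let $A$ be the segment from $-e$ to $e$, so that $\calS A=A$. For $0<\al<\pi/2$, the set $A'=\calS\calQ_{\al,w}^{-1}A$ is a centered segment in $e^\perp$ of length $2\sin\al$. The endpoints of $A$ are at distance $1$ from $A'$, and those of $A'$ are at distance $\sin\al$ from $A$. Neither distance is of order $\al^2$.
\hfill$\Box$
\end{example}

One therefore cannot simply add up the distances between consecutive symmetrals. Nevertheless, their total outward motion is small. This is the inclusion \eqref{eq:nested} below; the rest of the statement is \cite[Theorem~2.2]{BBGV}.

\begin{theorem}\label{thm:main}
Let $(u_m)_{m\ge1}$ be directions in $\Sn$ such that $u_{m-1}\cdot u_m=\cos\al_m$ for $m\ge2$, where $\al_m\in(0,\pi/2)$ and $\sum\al_m^2<\infty$. There are rotations $\calR_m$, depending only on the directions, with the following property. For every non-empty compact set $K\subset\R^n$, the sets
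\[
K_m=\calR_m\calS_{u_m}\dots\calS_{u_1}K
\]
converge in Hausdorff distance to a compact set $L$, and $\la_n(K_m\De L)\to0$.

Furthermore, if $K\subset B_r$ and $\tau_m=\sum_{k>m}\al_k^2$, then
\begin{equation}\label{eq:nested}
K_l\subset(K_m)_{\eps_m}\quad\text{for all }l\ge m\ge1,\qquad\text{where }\eps_m=5r\,\tau_m^{1/6}.
\end{equation}
\end{theorem}

\section{Two lemmas}\label{sec:lemmas}

The first lemma is the heart of the proof.

\begin{lemma}\label{lem:step}
Let $g(t,y)=t^2-N|y-p|^2$, where $N\ge1$ and $p\in\R^{n-1}$ with $|p|\le r$. For every non-empty compact set $A\subset B_r$ and every rotation $\calQ=\calQ_{\al,w}$,
\[
\max_{\calS A}g\le\max_{\calQ A}g+12N^2r^2\al^2 .
\]
\end{lemma}

\begin{proof}
For $(t,y)\in B_r$, the curve $x(\theta)=\calQ_{\theta,w}(t,y)$ traces a circle in $B_r$, with $|x'|\le r$, $|x''|\le r$, and $x'(0)=(-y\cdot w,\,tw)$. Thus
\[
(g\circ x)'(0)=-2bt,\qquad\text{where } b=\bigl(y+N(y-p)\bigr)\cdot w .
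\]
Note that $b$ does not depend on $t$, and that $|b|\le3Nr$. On $B_r$ the gradient of $g$ has norm at most $4Nr$ and its Hessian has operator norm $2N$, so $|(g\circ x)''|\le6Nr^2$. By Taylor's formula and completion of the square,
\begin{equation}\label{eq:taylor}
\begin{aligned}
g(\calQ(t,y))&\ge t^2-2\al bt-N|y-p|^2-3Nr^2\al^2\\
&\ge(t-\al b)^2-N|y-p|^2-12N^2r^2\al^2 .
\end{aligned}
\end{equation}

Now let $(s,y)\in\calS A$. By \eqref{eq:def}, the largest and the smallest element of $A^y$ are at least $2|s|$ apart. One of them, call it $t$, must therefore satisfy $|t-\al b|\ge|s|$. For this point $(t,y)\in A$, inequality \eqref{eq:taylor} gives $g(\calQ(t,y))\ge g(s,y)-12N^2r^2\al^2$.
\end{proof}

The second lemma is classical (compare \cite[Proposition~9.1]{Gruber}). It is needed only for the convergence in symmetric difference.

\begin{lemma}\label{lem:parallel}
If $A$ is compact and $\de>0$, then $\la_n((\calS A)_\de)\le\la_n(A_\de)$.
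\end{lemma}

\begin{proof}
Let $(s,y)\in\calS A$ and $(h,z)\in B_\de$. The section of $A_\de$ over $y+z$ contains $A^y$, together with an interval of length $|h|$ beyond each of its two extreme points. Its measure is thus at least $2|s|+2|h|$, and so $(s+h,y+z)\in\calS(A_\de)$. Hence $(\calS A)_\de\subset\calS(A_\de)$, and the latter set has the volume of $A_\de$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first choose the rotations so that $\calR_mu_m=e$. Let $\calR_1$ be any rotation with $\calR_1u_1=e$. Once $\calR_{m-1}$ is chosen, the vector $\calR_{m-1}u_m$ makes the angle $\al_m$ with $e$, so it equals $\calQ_me$ for a rotation of the form $\calQ_m=\calQ_{\al_m,w_m}$. Put $\calR_m=\calQ_m^{-1}\calR_{m-1}$. Then $\calR_m\calS_{u_m}=\calS\calR_m$, and hence
\begin{equation}\label{eq:rec}
K_1=\calS\calR_1K,\qquad K_m=\calS\calQ_m^{-1}K_{m-1}\quad(m\ge2).
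\end{equation}
Fix $r>0$ with $K\subset B_r$. Every $K_m$ lies in $B_r$, and its non-empty sections $K_m^y$ are centered intervals.

\smallskip
\emph{The inclusion \eqref{eq:nested}.} We may assume that $\tau_m\le1$, since otherwise $\eps_m$ exceeds the diameter of $B_r$. Given $l\ge m$ and a point $(s,p)\in K_l$, take
\[
N=\tau_m^{-1/3},\qquad g(t,y)=t^2-N|y-p|^2 .
\]
In view of \eqref{eq:rec}, Lemma~\ref{lem:step} applied to $A=\calQ_k^{-1}K_{k-1}$ for $k=m+1,\dots,l$ yields
\[
s^2=g(s,p)\le\max_{K_l}g\le\max_{K_m}g+12N^2r^2\tau_m .
\]
Since $N^2\tau_m=1/N$, there is a point $(t,y)\in K_m$ with
\[
s^2+N|y-p|^2\le t^2+12r^2/N .
\]
As $t^2\le r^2$ and $N\ge1$, it follows that
\[
|y-p|^2\le13r^2/N\qquad\text{and}\qquad|s|\le|t|+\sqrt{12r^2/N}.
\]
But $K_m$ contains the whole segment $[-|t|,|t|]\times\{y\}$. The distance from $(s,p)$ to this segment is at most $\sqrt{25r^2/N}=\eps_m$, which proves \eqref{eq:nested}.

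\smallskip
\emph{Convergence in Hausdorff distance.} Let $F_m$ be the closure of $\bigcup_{l\ge m}K_l$. These non-empty compact sets decrease to a non-empty compact set $L$. By \eqref{eq:nested},
\[
L\subset F_m\subset(K_m)_{\eps_m},
\]
and $\eps_m\to0$. Conversely, for $\de>0$ the compact sets $\{x\in F_m:\dist(x,L)\ge\de\}$ decrease and have empty intersection, so they are eventually empty. Thus $K_m\subset F_m\subset L_\de$ for large $m$, and $K_m$ converges to $L$.

\smallskip
\emph{Convergence in symmetric difference.} Here we argue as in \cite[Lemma~3.1(ii)]{BBGV}. Fix $\de>0$. By \eqref{eq:rec} and Lemma~\ref{lem:parallel}, we have $\la_n((K_m)_\de)\le\la_n(K_\de)$, while $\la_n(K_m)=\la_n(K)$. For large $m$, both $K_m\subset L_\de$ and $L\subset(K_m)_\de$, and therefore
\begin{align*}
\la_n(K_m\De L)&\le\la_n(L_\de\setminus L)+\la_n((K_m)_\de\setminus K_m)\\
&\le\la_n(L_\de\setminus L)+\la_n(K_\de\setminus K).
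\end{align*}
Since $L$ and $K$ are compact, the last line tends to zero as $\de\to0$. This completes the proof.
\hfill$\Box$

\medskip
We have not tried to optimize the exponent $1/6$ in \eqref{eq:nested}, but it cannot be raised above $1/2$. Indeed, if $K$ is the segment from $-u_1$ to $u_1$, then $K_1$ and $K_2$ are the two segments of Example~\ref{ex:step} with $\al=\al_2$, and the later angles can be chosen so small that $\tau_1\le2\al_2^2$.

\begin{problem}
Does \eqref{eq:nested} hold with $\eps_m=c\,r\,\tau_m^{1/2}$ for some absolute constant~$c$?
\end{problem}

\end{document}
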